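# THE SIGN OF THE BOSE-EINSTEIN ASYMMETRY FROM SYMMETRIC SOURCES IN JET GENERATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the asymmetry which symmetric Bose-Einstein procedures produce in uncorrelated jet models. For the weight method the results hold to all orders in the permutations. The ratio of weighted to unweighted pairs gives $R_{side}\ge R_L$. For Poisson emission the consistently weighted double ratio gives the opposite order, and can imitate any elongation. We also give non-negative asymmetric weights which return the L3 Gaussian exactly and leave the single-particle spectrum unchanged.

## 1 Introductory remarks and definitions

The Bose-Einstein (BE) peak in $Z^0$ decays is narrowest along the thrust axis [1,2]. The L3 fit [1] gives $\lambda=0.41$ and, in fm,
$$R_L=0.74,\qquad R_{out}=0.53,\qquad R_{side}=0.59 .$$
Such an elongation is expected in string models [3], while in the $\tau$-model it had to be added by hand [4].

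Fiałkowski and Wit [5] compared these data with two procedures implemented in JETSET: the momentum shifts of LUBOEI [6] and the weight method [7]. For all the symmetric inputs they scanned, they found $R_{side}>R_L$. They suggested that the cause is the jet structure of the events, whatever the procedure.

Later [8] they approached the data with asymmetric weights tuned by trial. The input $(R_L,R_{out},R_{side})=(0.9,0.3,0.4)$ fm returned $(0.73,0.54,0.65)$ fm. They also noted an ambiguity: the weights may be applied to the pairs alone, or to the single-particle distributions as well.

For independent production the sum over permutations is known in closed form, and is known to change the apparent size of the source [9]. We know of no general result on how it changes the apparent shape. We prove such results below for an arbitrary jet profile, with exact relativistic kinematics. The ambiguity noted in [8] turns out to decide the sign of the asymmetry.

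We write $k=(k_{out},k_{side},k_L)$ and $dk=d^3k/E$, and denote the pion mass by $m$. An event with $n$ identical pions has the probability
$$\frac1{n!}\,F_n(E_1,\dots,E_n)\prod_{i=1}^n\rho(k_i)\,dk_i ,\tag{1}$$
where the $F_n\ge0$ are symmetric and otherwise arbitrary. This allows any multiplicity distribution, as well as an energy constraint. The *Poisson generator* has $F_n=\exp(-\int\rho)$.

We call $\rho$ *jet-like* if it is even in $k_{side}$ and in $k_L$, and
$$\delta\equiv\tfrac12[\rho(x,b,c)-\rho(x,c,b)]\ge0\qquad\text{for } c>b>0,\tag{2}$$
with $\delta>0$ on a set of positive measure. The main example is the rapidity plateau $\rho=f(k_T)$, with any non-increasing $f$ and $\nu=\int f\,d^2k_T<\infty$.

We compare the pairs
$$p_\pm=K_T\,e_{out}\pm\tfrac12Q\,e,\qquad e=e_L\ \text{ or }\ e=e_{side}.$$
Both have the same energies and the same invariant $Q$. On the plateau, boost invariance extends the comparison to pairs at any rapidity, taken in their longitudinally comoving system (LCMS).

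The two prescriptions of [8] are the single ratio and the double ratio,
$$S=\frac{\rho_2^{BE}(p_+,p_-)}{\rho_2^{0}(p_+,p_-)},\qquad R_2=S\,\frac{\rho_1^0(p_+)\rho_1^0(p_-)}{\rho_1^{BE}(p_+)\rho_1^{BE}(p_-)},$$
where the index 0 refers to the generator without the BE effect. For either ratio we define the radii by the expansion $\gamma[1+\lambda(1-R_e^2Q^2)]+o(Q^2)$, with $\gamma,\lambda>0$ common to both directions.

We do not discuss $R_{out}$ for symmetric inputs. Its reduction follows from the familiar identity $Q^2=Q_L^2+Q_{side}^2+(1-\beta^2)Q_{out}^2$, where $\beta$ is the velocity of the pair.

## 2 Unequal radii from symmetric procedures

### 2.1 Momentum shifts

We begin with LUBOEI at low density, where a pair is not disturbed by third particles and $S=R_2$. We omit the final global rescaling of the momenta.

The algorithm [6] keeps $\mathbf p_++\mathbf p_-$ fixed and shrinks $\mathbf p_+-\mathbf p_-$. The initial separation $\tilde Q$ and the final one $Q<\tilde Q$ are related by
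$$\int_0^{\tilde Q}\frac{q^2dq}{\sqrt{q^2+4m^2}}=\int_0^{Q}\left(1+\lambda_{in}e^{-R^2q^2}\right)\frac{q^2dq}{\sqrt{q^2+4m^2}} .$$
This map commutes with rotations about $e_{out}$. Hence
$$S_e(Q)=J\,\frac{\rho_2^0(\tilde Qe)}{\rho_2^0(Qe)},$$
with the same Jacobian $J$ for both directions. For $\rho=f(k_T)$ it follows that
$$\frac{S_{side}(Q)}{S_L(Q)}=\left[\frac{f\big(\sqrt{K_T^2+\tilde Q^2/4}\,\big)}{f\big(\sqrt{K_T^2+Q^2/4}\,\big)}\right]^2\le1 .$$

At small $Q$ we have $\tilde Q\simeq(1+\lambda_{in})^{1/3}Q$ and $S\to1+\lambda_{in}$. For smooth $f$, with $\kappa=-d\ln f/dk_T^2$ taken at $K_T$, we obtain
$$R_{side}^2-R_L^2=\frac{1+\lambda_{in}}{2\lambda_{in}}\left[(1+\lambda_{in})^{2/3}-1\right]\kappa .\tag{3}$$
For $\lambda_{in}=1.5$ and an illustrative Gaussian spectrum with $\langle k_T^2\rangle=0.25$ GeV$^2$, this is $0.11$ fm$^2$. The full simulation quoted in [5] gives $0.75^2-0.71^2\approx0.06$ fm$^2$, of the same sign and order.

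### 2.2 Weights and the single ratio

In the weight method an event receives the weight
$$W=V_n\sum_\pi\prod_{i=1}^n w(k_i,k_{\pi(i)}),\qquad w(k,k')=\omega\big(Q^2(k,k')\big).\tag{4}$$
The sum runs over all permutations, and $V_n>0$ is any rescaling that normalizes the mean weight to 1. Throughout, $\omega\ge0$ is non-increasing and $\omega(0)=\omega(0^+)=1$. We no longer assume low density.

The results rest on an inequality for chains of weight factors. For $c>b>0$, call the eight momenta $(x,\pm b,\pm c)$, $(x,\pm c,\pm b)$ an *orbit*. All eight have the same energy. For an ordered list of orbits $I=(O_1,\dots,O_j)$ put
$$G_I(p,q)=\sum_{k_1\in O_1}\cdots\sum_{k_j\in O_j}w(p,k_1)\rho(k_1)w(k_1,k_2)\cdots\rho(k_j)w(k_j,q),$$
with $G_\emptyset=w$. For $\epsilon=\pm$ and the pair directed along $e$, define
$$G^\epsilon_{I,e}=G_I(p_+,p_+)+\epsilon\,G_I(p_+,p_-).$$

**Lemma.** *For jet-like $\rho$ and all $I$, $K_T$ and $Q$, we have $G^-_{I,L}\ge|G^-_{I,side}|$. If $\omega$ is convex, then also $G^+_{I,L}\ge|G^+_{I,side}|$.*

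The proof uses sums and differences under a reflection. This device is borrowed from correlation inequalities for ferromagnets and from rearrangement theory [10].

*Proof.* For the empty list both sides equal $1+\epsilon\,\omega(Q^2)$. Otherwise take first $e=e_L$. The reflection $k_L\to-k_L$ exchanges $p_+$ and $p_-$ and preserves $\rho$, $w$ and the orbits. Thus
$$G^\epsilon_{I,L}=\tfrac12\sum u(k_1)\rho(k_1)w(k_1,k_2)\cdots\rho(k_j)u(k_j),\qquad u=w(p_+,\cdot)+\epsilon\,w(p_-,\cdot).$$

The function $u$ is even in $k_{side}$ and has parity $\epsilon$ in $k_L$. Each step of the chain preserves these parities. On one orbit, a function $v$ with these parities is determined by $v_1=v(x,b,c)$ and $v_2=v(x,c,b)$. We represent it by
$$\hat v=(v_1+v_2,\ v_1-v_2).$$
Then $\sum_O uv=2\,\hat u\cdot\hat v$, and multiplication by $\rho$ becomes
$$P=\begin{pmatrix}\bar\rho&\delta\\ \delta&\bar\rho\end{pmatrix},\qquad\bar\rho=\tfrac12[\rho(x,b,c)+\rho(x,c,b)].$$

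Between two given orbits we have $w=\phi(k_{side}k'_{side}+k_Lk_L')$, where
$$\phi(t)=\omega(2EE'-2xx'-2m^2-2t).$$
Put $g(t)=\phi(t)+\epsilon\,\phi(-t)$. For $t\ge0$ this function is non-negative and non-decreasing. When $\epsilon=-$ this holds because $\phi$ is non-decreasing. When $\epsilon=+$ it holds because $g$ is even and convex.

Summing over the signs of the primed components, we find that $w$ acts on $(v_1,v_2)$ as
$$\begin{pmatrix}A+B&C+D\\ C+\epsilon D&A+\epsilon B\end{pmatrix},$$
where
$$A=g(cc'+bb'),\quad B=g(cc'-bb'),\quad C=g(cb'+bc'),\quad D=g(cb'-bc').$$
On $\hat v$ it therefore acts as
$$M^-=\begin{pmatrix}A+C&B-D\\ B+D&A-C\end{pmatrix},\qquad M^+=\begin{pmatrix}A+C+B+D&0\\0&A-C+B-D\end{pmatrix}.$$

The arguments of $g$ satisfy
$$(cc'+bb')-(cb'+bc')=(c-b)(c'-b')>0,$$
$$(cc'-bb')\mp(cb'-bc')=(c\pm b)(c'\mp b')>0 .$$
Hence $A\ge C\ge0$ and $B\ge|D|$, so all entries of $M^\epsilon$ are non-negative.

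At the ends of the chain, with $g$ built for the link between $p_\pm$ and the orbit, we have $u_1=g(Qc/2)\ge u_2=g(Qb/2)\ge0$. So $\hat u$ has non-negative entries too. Consequently
$$G^\epsilon_{I,L}=\hat u_{O_1}^{T}\,P_1M^\epsilon_{12}P_2\cdots P_j\,\hat u_{O_j}$$
is a polynomial in $\delta_1,\dots,\delta_j$ with non-negative coefficients.

Finally, exchange $k_{side}$ and $k_L$ in all momenta. This preserves $w$, turns the sideward pair into the longitudinal one, and reverses the sign of every $\delta_i$. So $G^\epsilon_{I,side}$ is the same polynomial evaluated at $(-\delta_1,\dots,-\delta_j)$. Since $\delta_i\ge0$, the lemma follows. ∎

**Theorem 1.** *For any generator (1) with jet-like $\rho$ and any convex $\omega$,*
$$S_{side}(Q)\le S_L(Q)\qquad\text{for all }K_T\text{ and }Q$$
*at which the ratios are defined and finite. Suppose also that $\omega''>0$, as for a Gaussian, and $F_3>0$. Then the inequality is strict for $Q>0$, and $R_{side}>R_L$ whenever the radii exist.*

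*Proof.* The unweighted pair density is $\rho(p_+)\rho(p_-)$ times a factor independent of $e$. Up to such a factor, $S_e$ is therefore
$$\sum_n\frac1{n!}\int F_{n+2}\,W(p_+,p_-,k_1,\dots,k_n)\prod_{i=1}^n\rho(k_i)\,dk_i .$$
Write each integral as an integral over orbits of a sum over the orbit. Since $F_{n+2}$ depends only on energies, it is constant in these sums and independent of $e$.

Given a permutation, follow it from $p_+$ until it next reaches $p_+$ or $p_-$, and let $I$ list the particles passed. Define $J$ in the same way from $p_-$. The remaining particles are permuted among themselves by some $\tau$. Their orbit sums give a non-negative factor independent of $e$.

Each triple $(I,J,\tau)$ arises from exactly two permutations. Together these contribute
$$G_I(p_+,p_+)G_J(p_-,p_-)+G_I(p_+,p_-)G_J(p_-,p_+)=\tfrac12\left(G^+_{I,e}G^+_{J,e}+G^-_{I,e}G^-_{J,e}\right).\tag{5}$$
By the lemma this is at least as large for $e_L$ as for $e_{side}$.

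For strictness take $J=\emptyset$ and a single orbit in $I$. Then
$$G^+_{I,L}-G^+_{I,side}=4\delta\,[g(Qc/2)^2-g(Qb/2)^2].$$
If $\omega''>0$ and $\delta>0$, this is positive, and its $Q^2$ coefficient $4\delta\,\phi(0)\phi''(0)(c^2-b^2)$ is positive too. ∎

For the generators (1), this proves that the jet structure alone produces the order found in [5], provided the weights are applied to the pairs only.

### 2.3 Weights and the double ratio

Now let the mixed events carry weights as well. We take the Poisson generator with the usual rescaling $V_n\propto V^n$, and absorb $V$ into $\rho$.

Let $T$ be the operator with kernel $w$ on $L^2(\rho\,dk)$. We assume $\xi=\|T\|<1$, which means that the pions do not condense. With $w_p=w(p,\cdot)$, the integrated chains of all lengths sum to
$$G(p,q)=w(p,q)+\langle w_p,(1-T)^{-1}w_q\rangle .$$
In the decomposition leading to (5), the sums over $I$, $J$ and $\tau$ now factorize, and the last one cancels against the normalization. This gives the known formulae [9]
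$$\rho_1^{BE}(p)=\rho(p)G(p,p),\qquad R_2(p,q)=1+\frac{G(p,q)^2}{G(p,p)G(q,q)} .\tag{6}$$

The infinite plateau is reached by removing a cut $E<E_{max}$. The cut respects (2), and $G$ converges monotonically. We assume $\omega(t)=O(1/t)$, so that $w_p$ is square integrable. Let $p_0$ be the on-shell momentum $K_Te_{out}$, and put $G_0=G(p_0,p_0)$.

**Theorem 2.** *For jet-like $\rho$ and any such $\omega$, including the step function,*
$$2-R_{2,L}(Q)\ge(1-o(1))\,[\,2-R_{2,side}(Q)\,]\qquad\text{as }Q\to0 .$$
*If $\omega$ is continuously differentiable, with $\omega'<0$ and $\omega'(t)=O(1/t^2)$, then*
$$R_L^2-R_{side}^2\ \ge\ \frac4{G_0}\int dk\,\rho(k)\,\omega'\big(Q^2(p_0,k)\big)^2\,(k_L^2-k_{side}^2)\ >\ 0 .\tag{7}$$

*Proof.* Put $\Delta_e=G(p_+,p_+)-G(p_+,p_-)$. It is the sum of the integrals of $G^-_{I,e}$ over lists of all lengths. By the lemma, $\Delta_L\ge|\Delta_{side}|$, and the same holds for each chain length separately. By (6),
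$$2-R_{2,e}=z_e(2-z_e),\qquad z_e=\frac{\Delta_e}{G(p_+,p_+)} .$$

A monotone $\omega$ has only countably many jumps, so $w_{p_\pm}\to w_{p_0}$ in $L^2$ by dominated convergence. Thus $G(p_+,p_+)\to G_0$ and $z_e\to0$ in both directions. This proves the first statement.

For the second, write
$$\Delta_e=1-\omega(Q^2)+\tfrac12\langle u,(1-T)^{-1}u\rangle,\qquad u=w_{p_+}-w_{p_-}.$$
We have $Q^2(p_-,k)-Q^2(p_+,k)=2Qk_e$. By the mean value theorem and dominated convergence, $u/Q\to-2d_e$ in $L^2$, where $d_e(k)=k_e\,\omega'(Q^2(p_0,k))$. With $R_0^2=-2\omega'(0)$ we obtain
$$R_e^2=\frac{R_0^2+4\langle d_e,(1-T)^{-1}d_e\rangle}{G_0}.\tag{8}$$

Every power of $T$ contributes at least as much to $R_L^2$ as to $R_{side}^2$. Keeping only the zeroth power gives the first inequality in (7). The sum of its integrand over an orbit is $8\delta\,\omega'^2(c^2-b^2)$, which gives the second. ∎

A symmetric weight factor therefore produces an asymmetry with the sign seen in the data. Its size is not restricted.

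**Theorem 3.** *For the Gaussian factor $\omega=\exp(-R_0^2Q^2/2)$ on a plateau, $R_{side}/R_L$ at $K_T=0$ takes every value in $(0,1)$ as $R_0$ and $f$ vary.*

*Proof.* Put $a=m^2R_0^2$ and let $K_0$, $K_1$ be the modified Bessel functions. For two momenta separated in rapidity by $\Delta y$ we have $p\cdot k\ge m^2\cosh\Delta y$. The Schur test then gives
$$\xi\le\sup_p\int\rho\,w_p\,dk\le2\nu e^aK_0(a)\equiv\xi_0 .$$

Fix $\xi_0<1$ and take $f$ uniform on the disc $k_T<\sigma$. As $\sigma\to0$, the sideward matrix element in (8) is $O(\sigma^2)$. The longitudinal one is at least its zeroth term, and
$$\frac{4\|d_L\|^2}{R_0^2}\to\nu a\int dy\,\sinh^2\!y\;e^{-2a(\cosh y-1)}=\nu e^{2a}K_1(2a).$$
Hence
$$\liminf_{\sigma\to0}\frac{R_L^2}{R_{side}^2}\ge1+\xi_0\,\frac{e^aK_1(2a)}{2K_0(a)} .\tag{9}$$

The right side diverges as $a\to0$. At fixed $a$ and $\sigma$, the ratio of the radii is continuous in $\nu$ and tends to 1 as $\nu\to0$. All intermediate values are therefore attained. ∎

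For $a=1/4$, that is $R_0\approx0.71$ fm, the bound (9) is $1+0.69\,\xi_0$. It passes the L3 value $(0.74/0.59)^2\approx1.57$ while $\xi_0<1$. Such thin jets are not realistic, so this shows what is possible and is not a fit.

Far from the peak the order is reversed again.

**Theorem 4.** *On a plateau, let $f$ be positive with all moments finite, and let $\omega$ fall faster than any power. As $Q\to\infty$ at fixed $K_T$, $R_{2,L}-1$ is bounded below by an inverse power of $Q$, whereas $R_{2,side}-1$ falls faster than any power.*

*Proof.* For the longitudinal pair, $G(p_+,p_+)=G_0$ by boost invariance, and the rapidity gap is $Y=2\ln Q+O(1)$. Choose $\eta>0$ so that $w\ge\frac12$ whenever both transverse momenta lie within $\eta m$ of $K_Te_{out}$ and $|\Delta y|\le3\eta$.

Divide the gap into $n=\lceil Y/\eta\rceil$ equal steps. Keep only the chains whose $j$-th particle lies in that transverse disc and within $\eta$ of the $j$-th division point. Each such cell has the same $\rho$-measure $\mu>0$. Hence $G(p_+,p_-)\ge2^{-n}\mu^{n-1}$, which is bounded below by an inverse power of $Q$.

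For the sideward pair, $G(p_+,p_+)\ge1$ and
$$G(p_+,p_-)\le\omega(Q^2)+\frac{\|w_{p_+}\|^2}{1-\xi}.$$
Write the transverse masses of $p_+$ and $k$ as $m_T=m\cosh\chi$ and $m_T'=m\cosh\chi'$. Then
$$Q^2(p_+,k)+2m^2\ge2m^2\cosh(\chi-\chi')\cosh\Delta y\ge\frac{m^2m_T}{2m_T'}\cosh\Delta y .$$
So for every $N\ge1$,
$$\|w_{p_+}\|^2\le C_N\,m_T^{-2N}\int f\,(m_T')^{2N}d^2k_T .$$
Since $m_T\ge Q/2$, the claim follows from (6). ∎

For a Gaussian factor, Theorems 2 and 4 show that the longitudinal and sideward curves must cross. No single Gaussian describes both the peak and the tail.

## 3 Prescribed radii from asymmetric weights

The difference between input and output in (8) comes from chains passing through third particles. It can be removed by keeping only disjoint transpositions and compensating on the unpaired particles.

Let $h(p,q)\ge0$ be any function symmetric under $p\leftrightarrow q$, and put $H(p)=\int h(p,k)\rho(k)\,dk$. Define
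$$W=e^{\frac12\int\rho H}\sum_{\mathcal M}\ \prod_{\{i,j\}\in\mathcal M}h(k_i,k_j)\prod_{l\ \text{unpaired}}[1-H(k_l)],\tag{10}$$
where $\mathcal M$ runs over all sets of disjoint pairs, including the empty set. The resulting ensemble is the Gauss-Poisson process of probability theory [11]. What we add is its use as a BE weight and the bound (11) below.

**Theorem 5.** *For a Poisson generator with $\int\rho<\infty$ and $H\le1$, the weights (10) are non-negative and have mean 1. They leave $\rho_1$ unchanged and give $S=R_2=1+h$ exactly.*

*Proof.* Non-negativity is evident. There are $n!/(2^jj!\,l!)$ ways to divide $n=2j+l$ particles into $j$ pairs and $l$ unpaired ones. Summing over $j$ and $l$, we find for a bounded test function $z$
$$\ln\Big\langle W\prod_i[1+z(k_i)]\Big\rangle=\tfrac12\!\int\!\rho H-\!\int\!\rho+\!\int\!\rho(1-H)(1+z)+\tfrac12\!\iint\!\rho\rho'h\,(1+z)(1+z').$$
By the definition of $H$, the right side equals
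$$\int\rho z+\tfrac12\iint\rho\rho'h\,zz' .$$
The terms of order 0, 1 and 2 in $z$ give $\langle W\rangle=1$, $\rho_1^{BE}=\rho$ and $\rho_2^{BE}=\rho\rho'(1+h)$. ∎

The theorem extends to generators in which $\rho$ varies from event to event, for example with the parton configuration. One applies (10) at fixed $\rho$ and then averages. Since the mean weight is 1 for each $\rho$, jet rates and flavour fractions are unchanged. For such generators this meets the factorization objection to global weights raised in [6].

For the L3 Gaussian we take
$$h=\lambda\exp(-R_L^2Q_L^2-R_{out}^2Q_{out}^2-R_{side}^2Q_{side}^2),$$
and it remains to check that $H\le1$. In the LCMS, at fixed transverse momenta,
$$\frac{d\Delta y}{dQ_L}=\frac12\left(\frac1{E_1}+\frac1{E_2}\right)\le\frac1m .$$
Also $Q_{out}^2+Q_{side}^2=|\mathbf p_T-\mathbf k_T|^2$ and $R_{out}<R_{side}$. For a Gaussian $f$ on a rapidity interval of any length, the remaining Gaussian integrals give
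$$H\le\frac{\sqrt\pi\,\lambda\,\nu}{mR_L\left(1+R_{out}^2\langle k_T^2\rangle\right)} .\tag{11}$$

With the L3 parameters and $\langle k_T^2\rangle=0.25$ GeV$^2$ this is below $\nu/2$. The measured $\lambda$ and all three radii are thus reproduced without tuning, for up to two pions of one charge per unit of rapidity. The price is that (10) generates no genuine three-particle BE correlations.

## 4 Conclusions and outlook

In uncorrelated jet models the sign of the asymmetry produced by a symmetric input is fixed by the procedure. Momentum shifts at low density give $R_{side}\ge R_L$. So does the single ratio, for any convex weight factor and at any density. For Poisson emission the consistently weighted double ratio gives $R_L\ge R_{side}$, with any degree of elongation, and the opposite order in the tail.

The suggestion of [5] that the jet structure generates the asymmetry is thus confirmed for these models, but its independence of the procedure is not. In particular, $R_L>R_{side}$ in a double ratio does not by itself require an asymmetric weight factor.

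The theorems do not cover JETSET itself, which contains resonances and local conservation of charge and momentum. They also concern the full sum over permutations and the ratios on the axes, rather than truncated sums and global Gaussian fits. The prescription used in the symmetric scans of [5,8] is not stated explicitly. If it was the consistently weighted one, Theorem 2 indicates that the fitted order comes from one of these further ingredients. Evaluating $S$ and $R_2$ on the same events, with a shrinking fit range, would test this.

## References

1. L3 Collaboration, *Phys. Lett.* B **458**, 517 (1999).
2. DELPHI Collaboration, *Phys. Lett.* B **471**, 460 (2000); OPAL Collaboration, hep-ex/0002062.
3. B. Andersson and M. Ringnér, hep-ph/9710334; Š. Todorova-Nová, arXiv:1204.2655.
4. L3 Collaboration, arXiv:1105.4788.
5. K. Fiałkowski and R. Wit, hep-ph/0005138.
6. L. Lönnblad and T. Sjöstrand, *Eur. Phys. J.* C **2**, 165 (1998), hep-ph/9711460.
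7. A. Białas and A. Krzywicki, *Phys. Lett.* B **354**, 134 (1995); K. Fiałkowski, R. Wit and J. Wosiek, hep-ph/9803399.
8. K. Fiałkowski and R. Wit, hep-ph/0012356.
9. S. Pratt, *Phys. Lett.* B **301**, 159 (1993); A. Białas and K. Zalewski, hep-ph/9806435; R. Lednický *et al.*, nucl-th/9911055.
10. J. Ginibre, *Commun. Math. Phys.* **16**, 310 (1970); A. Messager and S. Miracle-Solé, *J. Stat. Phys.* **17**, 245 (1977); A. Baernstein and B.A. Taylor, *Duke Math. J.* **43**, 245 (1976).
11. D.S. Newman, *J. Appl. Prob.* **7**, 338 (1970); R.K. Milne and M. Westcott, *Adv. Appl. Prob.* **4**, 151 (1972).
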